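\documentclass[reqno]{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bk}{{\bf k}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bc}{{\bf c}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}

\begin{document}

\title[Zamolodchikov-Faddeev algebra from $q$-Serre relations]
{Zamolodchikov-Faddeev algebra for stochastic $R$ matrix\\
of $\boldsymbol{U_q(A^{(1)}_n)}$ from $q$-Serre relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{center}{\bf Abstract}\end{center}
Kuniba and Okado realized the Zamolodchikov-Faddeev algebra attached to
the stochastic $R$ matrix of $U_q(A^{(1)}_n)$ by $n(n-1)/2$ copies of
the $q$-boson. We give a short proof of their theorem for all $n$.
The whole family of quadratic relations turns out to say that one product
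of quantum dilogarithms commutes with itself at different values of a parameter.
This in turn follows from $q$-Serre relations among the arguments of the
dilogarithms. No summation formula beyond the $q$-binomial theorem is used.

\vspace{0.4cm}

\section{Introduction}\label{sec:int}

The stationary state of an integrable Markov process on a ring can often be
written as the trace of a product of operators, one for each site.
The hard part of such a construction is to show that the operators
obey the exchange relation dictated by the $R$ matrix of the model.
For the $n$-species zero range process of \cite{KMMO}, the $R$ matrix is the
{\em stochastic $R$ matrix} $\mathscr{S}(\lambda,\mu)$ of $U_q(A^{(1)}_n)$,
and the exchange relation is the {\em Zamolodchikov-Faddeev (ZF) algebra}
\cite{ZZ,F}
\begin{align*}
X(\mu) \otimes X(\lambda) =
\check{\mathscr{S}}(\lambda, \mu)\bigl[X(\lambda) \otimes X(\mu)\bigr],
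\qquad X(\mu)=(X_\alpha(\mu))_{\alpha\in\Z^n_{\ge 0}},
\end{align*}
whose components are written out in (\ref{zfx}).

Kuniba and Okado solved these relations in terms of $q$-bosons,
first for $n=2$ \cite{KO1} and then for all $n$ \cite{KO2}.
See \cite{KOW} for a review.
The proof in \cite{KO2} is the only one for general $n$ that we know of.
It normal orders the $q$-bosons and compares coefficients, which leads to
an identity between an $n$-fold and an $(n+1)$-fold $q$-hypergeometric sum.
A second induction reduces that identity to a symmetry of the $q$-Hahn
distribution, the one also proved in \cite{C,B}.
For several related particle systems, stationary measures have
been constructed in \cite{ANP} by another route, whose input is
the Yang-Baxter equation for fused vertex weights.

In this paper we prove the main result of \cite{KO2}, namely the
ZF relation (Theorem \ref{th:main}) and the explicit formula
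(Theorem \ref{th:exp}), without evaluating or transforming such sums
and without any Yang-Baxter equation for the $R$ matrix.
The idea is to keep together certain $q$-boson monomials
$A_{1,j},\ldots,A_{j,j}$ and to work with their sum $A_j$.
The generating function of the $X_\alpha(\zeta)$ is then
\begin{align}\label{intro}
\frac{(A_1)_\infty}{(\zeta^{-1}A_1)_\infty}\,
\frac{(A_2)_\infty}{(\zeta^{-1}A_2)_\infty}\cdots
\frac{(A_n)_\infty}{(\zeta^{-1}A_n)_\infty},
\end{align}
and the proof rests on two observations.
First, the ZF algebra is {\em equivalent} to the commutativity of
(\ref{intro}) for different $\zeta$. In \cite[Rem.3]{KO2} this
commutativity was obtained as a consequence of the ZF algebra;
here the implication is reversed.
Second, $A_1, A_2,\ldots$ satisfy $q$-Serre relations.

The passage from the second observation to the first uses known ideas.
Identities for $q$-exponentials of two elements with a central $q$-commutator
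go back to Rogers and are surveyed in \cite[Sec.4]{Ko}.
Formula (\ref{diff}) below is of this kind, being an operator version of the
difference equation for the generating function of continuous
$q$-Hermite polynomials.
Ratios of $q$-exponentials were used to solve the Yang-Baxter equation by
Faddeev and Volkov \cite{FV}, and Serre relations were used for the same purpose by
Fomin and Kirillov \cite{FK}.
The induction from two factors to $n$ factors is the argument of
Fomin and Stanley \cite{FS} for the nilCoxeter algebra.
All of these steps are proved below in the form needed.

Section \ref{sec:sr} defines the stochastic $R$ matrix and factorizes its elements.
Section \ref{sec:zf} states the two theorems and derives the explicit formula.
Section \ref{sec:sum} is a summary, and
Theorem \ref{th:main} is proved in Appendix \ref{ap:proof}.

Our conventions are the following.
The number $q\in\C$ is neither zero nor a root of unity, and
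$\lambda,\mu,\zeta$ are nonzero.
We put $(z)_m=(1-z)(1-qz)\cdots(1-q^{m-1}z)$, and
$(z)_\infty$ is the formal power series with constant term $1$ such that
$(z)_\infty=(1-z)(qz)_\infty$.
For $\alpha,\beta\in\Z^n_{\ge 0}$ we set
\begin{align*}
|\alpha|=\sum_{i=1}^n\alpha_i,\qquad
(q)_\alpha=\prod_{i=1}^n(q)_{\alpha_i},\qquad
\varphi(\alpha,\beta)=\sum_{1\le i<j\le n}\alpha_i\beta_j.
\end{align*}
The order $\alpha\le\beta$ is componentwise,
$e_1,\ldots,e_n$ are the unit vectors and $0^n$ is the zero vector.
The only results we quote are the two classical forms of the
$q$-binomial theorem, \cite[(II.3)]{GR} and \cite{S}
(see also \cite[Sec.2, 3]{Ko}):
\begin{align}
\sum_{m\ge 0}\frac{(t)_m}{(q)_m}z^m&=\frac{(tz)_\infty}{(z)_\infty},
\label{qb1}\\
\frac{(x+y)^m}{(q)_m}&=\sum_{k+l=m}\frac{x^k\,y^l}{(q)_k(q)_l}
\qquad\text{if } yx=qxy.
\label{qb2}
\end{align}

\section{Stochastic $R$ matrix for $U_q(A^{(1)}_n)$}\label{sec:sr}

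The elements of the stochastic $R$ matrix \cite{KMMO} are labeled by
$\alpha,\beta,\gamma,\delta\in\Z^n_{\ge 0}$.
They vanish unless $\alpha+\beta=\gamma+\delta$ and $\gamma\le\beta$,
in which case
$\mathscr{S}(\lambda,\mu)^{\gamma,\delta}_{\alpha,\beta}
=\Phi_q(\gamma|\beta;\lambda,\mu)$ with
\begin{align*}
\Phi_q(\gamma|\beta;\lambda,\mu)=
q^{\varphi(\beta-\gamma,\gamma)}\left(\frac{\mu}{\lambda}\right)^{|\gamma|}
\frac{(\lambda)_{|\gamma|}(\frac{\mu}{\lambda})_{|\beta|-|\gamma|}}
{(\mu)_{|\beta|}}\,
\frac{(q)_\beta}{(q)_\gamma(q)_{\beta-\gamma}}.
\end{align*}
Here $(\mu)_m\neq 0$ is assumed for all $m$.
In terms of
\begin{align*}
g_\alpha(\zeta)=\frac{\zeta^{-|\alpha|}(\zeta)_{|\alpha|}}{(q)_\alpha},
\qquad
h_\alpha(\lambda,\mu)=
\frac{\mu^{-|\alpha|}(\frac{\mu}{\lambda})_{|\alpha|}}{(q)_\alpha},
\end{align*}
the definition reads
\begin{align}\label{fac}
\Phi_q(\gamma|\beta;\lambda,\mu)=q^{\varphi(\beta-\gamma,\gamma)}\,
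\frac{g_\gamma(\lambda)\,h_{\beta-\gamma}(\lambda,\mu)}{g_\beta(\mu)}.
\end{align}
No other property of $\mathscr{S}(\lambda,\mu)$ will be needed.

\section{$q$-boson representation of Zamolodchikov-Faddeev algebra}\label{sec:zf}

\subsection{Zamolodchikov-Faddeev algebra}
The ZF algebra of rank $n$ is given by the relations
\begin{align}\label{zfx}
X_\alpha(\mu)X_\beta(\lambda)=\sum_{\gamma,\delta\in\Z^n_{\ge 0}}
\mathscr{S}(\lambda,\mu)^{\beta,\alpha}_{\gamma,\delta}\,
X_\gamma(\lambda)X_\delta(\mu)
\qquad(\alpha,\beta\in\Z^n_{\ge 0}).
\end{align}
Put $X_\alpha(\zeta)=g_\alpha(\zeta)Z_\alpha(\zeta)$.
Only the terms with $\gamma\le\alpha$ and $\delta=\alpha+\beta-\gamma$
contribute to (\ref{zfx}), with coefficient $\Phi_q(\beta|\delta;\lambda,\mu)$.
By (\ref{fac}), the relation (\ref{zfx}) is therefore $g_\beta(\lambda)$ times
\begin{align}\label{zf}
g_\alpha(\mu)Z_\alpha(\mu)Z_\beta(\lambda)=\sum_{\gamma\le\alpha}
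q^{\varphi(\alpha-\gamma,\beta)}g_\gamma(\lambda)h_{\alpha-\gamma}(\lambda,\mu)
Z_\gamma(\lambda)Z_{\alpha+\beta-\gamma}(\mu).
\end{align}
Dividing (\ref{zf}) by $g_\alpha(\mu)$ and using (\ref{fac}) once more
gives the form in which the theorem is stated in \cite{KO2}:
\begin{align}\label{zfz}
Z_\alpha(\mu)Z_\beta(\lambda)=\sum_{\gamma\le\alpha}
q^{\varphi(\alpha-\gamma,\beta-\gamma)}\Phi_q(\gamma|\alpha;\lambda,\mu)
Z_\gamma(\lambda)Z_{\alpha+\beta-\gamma}(\mu).
\end{align}
So (\ref{zf}) implies both (\ref{zfx}) and (\ref{zfz}).

\subsection{$q$-boson representation}
The $q$-boson algebra $\mathcal{B}$ has generators $\bb,\bc,\bk$ and relations
\begin{align}\label{qbos}
\bk\bb=q\bb\bk,\qquad \bc\bk=q\bk\bc,\qquad
\bb\bc=1-\bk,\qquad \bc\bb=1-q\bk.
\end{align}
The last two give
\begin{align}\label{cb}
\bc\bb-q\bb\bc=1-q.
\end{align}
The algebra acts on the Fock space $\bigoplus_{m\ge 0}\C|m\rangle$ by
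$\bb|m\rangle=|m+1\rangle$, $\bc|m\rangle=(1-q^m)|m-1\rangle$ and
$\bk|m\rangle=q^m|m\rangle$.
In particular the powers of $\bb$ are linearly independent.

We work in the tensor product of copies
$\mathcal{B}_{i,j}=\langle\bb_{i,j},\bc_{i,j},\bk_{i,j}\rangle$
$(1\le i\le j)$ of $\mathcal{B}$, and call
$\mathcal{B}_{1,j},\ldots,\mathcal{B}_{j,j}$ the {\em layer} $j$.
To give a meaning to infinite sums, we grade this algebra by
\begin{align*}
\deg\bb_{i,j}=-\deg\bc_{i,j}=j-i+1,\qquad \deg\bk_{i,j}=0,
\end{align*}
and allow series of homogeneous elements whose degrees are bounded below.
A matrix element of such a series between Fock basis vectors involves only one
degree, so identities between series also hold for their matrix elements.

For $\alpha\in\Z^n_{\ge 0}$ put
$\alpha^+_i=\alpha_{i+1}+\cdots+\alpha_n$ and
\begin{align*}
K_\alpha=\prod_{i=1}^{n-1}\bk_{i,n-1}^{\alpha^+_i}\bc_{i,n-1}^{\alpha_i},
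\qquad
\bb^\alpha=\prod_{i=1}^{n}\bb_{i,n}^{\alpha_i}.
\end{align*}
Thus the length $n$ of the array places $K_\alpha$ in the layer $n-1$
(with $K_\alpha=1$ if $n=1$) and $\bb^\alpha$ in the layer $n$.
The product $K_\alpha\bb^\alpha$ has degree $|\alpha|$.
From $\bc\bk=q\bk\bc$ and $\sum_i\alpha_i\beta_i^+=\varphi(\alpha,\beta)$ we get
\begin{align}\label{KK}
K_\alpha K_\beta=q^{\varphi(\alpha,\beta)}K_{\alpha+\beta},
\qquad\text{hence}\quad
K_{e_i}K_{e_j}=qK_{e_j}K_{e_i}\quad(i<j).
\end{align}

The operators $Z_\alpha(\zeta)$ of \cite{KO2} are defined by
$Z_{\alpha_1}(\zeta)=1$ for $n=1$ and by
\begin{align}\label{rec}
Z_\alpha(\zeta)=\sum_{l\in\Z^{n-1}_{\ge 0}}X_l(\zeta)\,\bb^l K_\alpha
\qquad(\alpha\in\Z^n_{\ge 0},\ n\ge 2),
\end{align}
where $X_l(\zeta)=g_l(\zeta)Z_l(\zeta)$.
They involve the layers $1,\ldots,n-1$, that is, $n(n-1)/2$ $q$-bosons.
The tensor notation of \cite{KO2} is recovered by listing the components in
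the order $(1,1),(1,2),(2,2),(1,3),\ldots$.

\begin{theorem}[{\cite[Th.1]{KO2}}]\label{th:main}
For every $n\ge 1$, the operators defined by $(\ref{rec})$
obey the ZF relations $(\ref{zfx})$ and $(\ref{zfz})$.
\end{theorem}

The proof is given in Appendix \ref{ap:proof}.
It uses the explicit formula to which we now turn.

\subsection{Explicit formula}
The recursion (\ref{rec}) says that
\begin{align}\label{rec2}
Z_\alpha(\zeta)=Z_{0^n}(\zeta)K_\alpha,\qquad
Z_{0^{n+1}}(\zeta)=Z_{0^n}(\zeta)
\sum_{\alpha\in\Z^n_{\ge 0}}g_\alpha(\zeta)K_\alpha\bb^\alpha.
\end{align}
Introduce the following elements of degree one, where $\bc_{n,n-1}=1$:
\begin{align*}
A_{i,n}=K_{e_i}\bb_{i,n}
=\bk_{1,n-1}\cdots\bk_{i-1,n-1}\bc_{i,n-1}\bb_{i,n},
\qquad
A_n=A_{1,n}+\cdots+A_{n,n}.
\end{align*}
By (\ref{KK}) we have $A_{i,n}A_{j,n}=qA_{j,n}A_{i,n}$ for $i<j$ and
$K_\alpha\bb^\alpha=A_{n,n}^{\alpha_n}\cdots A_{1,n}^{\alpha_1}$.
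Repeated use of (\ref{qb2}) gives
$A_n^m/(q)_m=\sum_{|\alpha|=m}K_\alpha\bb^\alpha/(q)_\alpha$,
so (\ref{qb1}) yields
\begin{align}\label{gen}
\sum_{\alpha\in\Z^n_{\ge 0}}
\frac{(t)_{|\alpha|}\,x^{|\alpha|}}{(q)_\alpha}K_\alpha\bb^\alpha
=\frac{(txA_n)_\infty}{(xA_n)_\infty}\qquad(t,x\in\C).
\end{align}
The choice $(t,x)=(\zeta,\zeta^{-1})$ evaluates the sum in (\ref{rec2}) as
\begin{align}\label{Y}
Y_n(\zeta):=\sum_{\alpha\in\Z^n_{\ge 0}}g_\alpha(\zeta)K_\alpha\bb^\alpha
=\frac{(A_n)_\infty}{(\zeta^{-1}A_n)_\infty}.
\end{align}
For $t=0$, the left side of (\ref{gen}) factorizes into
$(xA_{n,n})_\infty^{-1}\cdots(xA_{1,n})_\infty^{-1}$ by (\ref{qb1}).
Taking inverses, we find
$(xA_n)_\infty=(xA_{1,n})_\infty\cdots(xA_{n,n})_\infty$.
This proves the following theorem, in which our $Y_j$ is the $Y_{j+1}$
of \cite{KO2}.

\begin{theorem}[{\cite[Th.2]{KO2}}]\label{th:exp}
For $\alpha\in\Z^n_{\ge 0}$ one has
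\begin{align*}
Z_\alpha(\zeta)&=Y_1(\zeta)Y_2(\zeta)\cdots Y_{n-1}(\zeta)K_\alpha,\\
Y_j(\zeta)&=V_j(1)V_j(\zeta)^{-1}=V_j(\zeta)^{-1}V_j(1),\\
V_j(\zeta)&=(\zeta^{-1}A_j)_\infty
=(\zeta^{-1}A_{1,j})_\infty\cdots(\zeta^{-1}A_{j,j})_\infty.
\end{align*}
\end{theorem}

\begin{example}\label{ex}
The first two sums are $A_1=\bb_{1,1}$ and
$A_2=\bc_{1,1}\bb_{1,2}+\bk_{1,1}\bb_{2,2}$.
By (\ref{qbos}) and (\ref{cb}) they satisfy
$A_2A_1-qA_1A_2=(1-q)\bb_{1,2}$, and this element commutes with both of them.
Lemma \ref{le:serre} extends this property to every pair $A_n,A_{n+1}$.
\end{example}

\section{Summary}\label{sec:sum}
We have reproved the $q$-boson representation of the ZF algebra for all $n$,
both in its recursive form (Theorem \ref{th:main}) and in its explicit form
(Theorem \ref{th:exp}).
The stochastic $R$ matrix enters only through the factorization (\ref{fac}),
whose three factors are the expansion coefficients of
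$Y_n(\lambda)$, $Y_n(\mu)$ and their ratio.
The commutativity to which the ZF algebra reduces depends only on the relations
\begin{align*}
&A_{j+1}^2A_j-(1+q)A_{j+1}A_jA_{j+1}+qA_jA_{j+1}^2=0,\\
&A_{j+1}A_j^2-(1+q)A_jA_{j+1}A_j+qA_j^2A_{j+1}=0,\\
&A_iA_j=A_jA_i\qquad(|i-j|\ge 2),
\end{align*}
which are a twisted form of the $q$-Serre relations of type $A$.
The first two are Lemma \ref{le:serre} written out.
The matrix product formula for the zero range process is deduced from
Theorem \ref{th:main} in \cite[Sec.4]{KO2}, and that deduction is unchanged.

\appendix

\section{Proof of Theorem \ref{th:main}}\label{ap:proof}

Set
\begin{align*}
U_n(\zeta)=Z_{0^{n+1}}(\zeta)=Y_1(\zeta)\cdots Y_n(\zeta),\qquad U_0(\zeta)=1.
\end{align*}
This is the product (\ref{intro}), and it involves the layers $1,\ldots,n$.
We call an expression {\em symmetric} if it is invariant under
$\lambda\leftrightarrow\mu$.

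\begin{lemma}\label{le:red}
The relations $(\ref{zf})$ hold for all $\alpha,\beta\in\Z^n_{\ge 0}$
if and only if $U_n(\mu)U_n(\lambda)$ is symmetric.
\end{lemma}
\begin{proof}
Since $U_n(\zeta)=Z_{0^n}(\zeta)Y_n(\zeta)$ and $Y_n(\lambda)$ is invertible,
the symmetry is equivalent to
\begin{align}\label{red}
Z_{0^n}(\mu)Y_n(\mu)\,Z_{0^n}(\lambda)
=Z_{0^n}(\lambda)Y_n(\lambda)\,Z_{0^n}(\mu)\,Y_n(\mu)Y_n(\lambda)^{-1}.
\end{align}
By (\ref{Y}), and by (\ref{gen}) with $(t,x)=(\mu/\lambda,\mu^{-1})$,
\begin{align*}
Y_n(\mu)Y_n(\lambda)^{-1}
=\frac{(\lambda^{-1}A_n)_\infty}{(\mu^{-1}A_n)_\infty}
=\sum_{\delta\in\Z^n_{\ge 0}}h_\delta(\lambda,\mu)K_\delta\bb^\delta.
\end{align*}
Insert this into (\ref{red}) and expand the other two factors $Y_n$ by (\ref{Y}).
The monomials $\bb^\alpha$ are linearly independent and lie in the layer $n$,
whereas $Z_{0^n}$ and the $K$'s lie in lower layers.
We may therefore compare the coefficients of $\bb^\alpha$.
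In view of $Z_{0^n}(\zeta)K_\gamma=Z_\gamma(\zeta)$, this shows that
(\ref{red}) is equivalent to
\begin{align*}
g_\alpha(\mu)Z_\alpha(\mu)Z_{0^n}(\lambda)=\sum_{\gamma\le\alpha}
g_\gamma(\lambda)h_{\alpha-\gamma}(\lambda,\mu)
Z_\gamma(\lambda)Z_{\alpha-\gamma}(\mu)
\qquad(\alpha\in\Z^n_{\ge 0}).
\end{align*}
This is (\ref{zf}) with $\beta=0^n$.
Multiplying it by $K_\beta$ on the right gives (\ref{zf}) for any $\beta$, because
$Z_{\alpha-\gamma}(\mu)K_\beta
=q^{\varphi(\alpha-\gamma,\beta)}Z_{\alpha+\beta-\gamma}(\mu)$ by (\ref{KK}).
\end{proof}

It remains to show that $U_n(\mu)U_n(\lambda)$ is symmetric.
We first consider two adjacent factors.

\begin{lemma}\label{le:serre}
For $n\ge 1$, the element $A_{n+1}A_n-qA_nA_{n+1}$ commutes with
$A_n$ and with $A_{n+1}$.
\end{lemma}
\begin{proof}
Let $L_i=K_{e_i}$ with $e_i\in\Z^n_{\ge 0}$, and let $z_i=\bb_{i,n+1}$.
Starting from $u_{n+1}=0$ and $v_{n+1}=z_{n+1}$, define
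\begin{align*}
u_i=L_i\bb_{i,n}+u_{i+1},\qquad v_i=z_i\bc_{i,n}+\bk_{i,n}v_{i+1}
\qquad(i=n,\ldots,1),
\end{align*}
so that $u_1=A_n$ and $v_1=A_{n+1}$.
Define $w_i$ by $v_iu_i-qu_iv_i=(1-q)w_i$.
We show $[w_i,u_i]=[w_i,v_i]=0$ by descending induction on $i$.
The case $i=n+1$ holds since $w_{n+1}=0$.

For $i\le n$, drop the indices and write $u',v',w'$ for
$u_{i+1},v_{i+1},w_{i+1}$. Thus
\begin{align*}
u=L\bb+u',\qquad v=z\bc+\bk v'.
\end{align*}
Here $z$ commutes with all the other symbols, and $\bb,\bc,\bk$ commute
with $L,u',v',w'$, because they belong to different copies of $\mathcal{B}$.
For the same reason $Lv'=v'L$. By (\ref{KK}) we have $Lu'=qu'L$, and hence also
$Lw'=qw'L$. Now
\begin{align*}
vu-quv=zL(\bc\bb-q\bb\bc)+(1-q)z\bc u'+Lv'(\bk\bb-q\bb\bk)+\bk(v'u'-qu'v'),
\end{align*}
so (\ref{qbos}) and (\ref{cb}) give
\begin{align*}
w=zL+z\bc u'+\bk w'.
\end{align*}
Omitting the commutators that vanish trivially or by the induction hypothesis
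$[w',u']=[w',v']=0$, we obtain
\begin{align*}
[w,u]&=[zL,u']+[z\bc u',L\bb]+[\bk w',L\bb]\\
&=(q-1)zu'L+z(\bc\bb-q\bb\bc)u'L+(\bk\bb-q\bb\bk)w'L=0,\\
[w,v]&=[z\bc u',\bk v']+[\bk w',z\bc]\\
&=z\bk\bc\,(qu'v'-v'u')+(1-q)z\bk\bc\,w'=0.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{le:two}
For $n\ge 1$, the product
$Y_n(\mu)Y_{n+1}(\mu)Y_n(\lambda)Y_{n+1}(\lambda)$ is symmetric.
\end{lemma}
\begin{proof}
Put $u=A_n$, $v=A_{n+1}$ and $vu-quv=(1-q)w$.
By Lemma \ref{le:serre}, $w$ commutes with $u$ and $v$.
Induction on $m$ gives $v^mu=q^muv^m+(1-q^m)wv^{m-1}$ for $m\ge 1$. Thus
\begin{align*}
f(v)\,u=u\,f(qv)+w\,\frac{f(v)-f(qv)}{v}
\end{align*}
for any power series $f$. For $f(v)=(xv)_\infty=(1-xv)(qxv)_\infty$ it reads
\begin{align*}
(xv)_\infty\,u=(u-xw)(qxv)_\infty.
\end{align*}
Consequently $P(x)=(xv)_\infty(xu)_\infty$ satisfies
\begin{equation}\label{diff}
\begin{split}
P(x)&=(xv)_\infty(1-xu)(qxu)_\infty\\
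&=\bigl(1-xv-x(u-xw)\bigr)(qxv)_\infty(qxu)_\infty\\
&=\bigl(1-x(u+v)+x^2w\bigr)P(qx).
\end{split}
\end{equation}
Write $P(x)=\sum_{m\ge 0}P_mx^m$, with $P_0=1$ and $P_{-1}=0$.
Then (\ref{diff}) says
\begin{align*}
(1-q^m)P_m=-q^{m-1}(u+v)P_{m-1}+q^{m-2}wP_{m-2}\qquad(m\ge 1).
\end{align*}
So every $P_m$ is a polynomial in the two commuting elements $u+v$ and $w$,
and the $P(x)$ commute with one another for all $x$.
By (\ref{Y}) we have
$Y_n(\zeta)Y_{n+1}(\zeta)=(u)_\infty P(\zeta^{-1})^{-1}(v)_\infty$. Therefore
\begin{align*}
Y_n(\mu)Y_{n+1}(\mu)Y_n(\lambda)Y_{n+1}(\lambda)
=(u)_\infty\,P(\mu^{-1})^{-1}P(1)P(\lambda^{-1})^{-1}\,(v)_\infty,
\end{align*}
which is symmetric.
\end{proof}

{\it Proof of Theorem \ref{th:main}}.
We show by induction on $n$ that $U_n(\mu)U_n(\lambda)$ is symmetric.
For $n=1$ this is clear, since $U_1(\zeta)$ is a power series in $A_1$.
Let $n\ge 1$. The factor $Y_{n+1}(\mu)$ lies in the layers $n$ and $n+1$,
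so it commutes with $U_{n-1}(\lambda)=U_n(\lambda)Y_n(\lambda)^{-1}$. Hence
\begin{align*}
U_{n+1}(\mu)U_{n+1}(\lambda)
&=U_n(\mu)\,U_{n-1}(\lambda)\,Y_{n+1}(\mu)Y_n(\lambda)Y_{n+1}(\lambda)\\
&=\bigl[U_n(\mu)U_n(\lambda)\bigr]\bigl[Y_n(\mu)Y_n(\lambda)\bigr]^{-1}
\bigl[Y_n(\mu)Y_{n+1}(\mu)Y_n(\lambda)Y_{n+1}(\lambda)\bigr].
\end{align*}
The first bracket is symmetric by the induction hypothesis,
the second because it is a power series in $A_n$,
and the third by Lemma \ref{le:two}.
This completes the induction.
Lemma \ref{le:red} now gives (\ref{zf}), and with it
(\ref{zfx}) and (\ref{zfz}), for every $n$.
\qed

\end{document}
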